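\documentclass[12pt,onecolumn,journal,letterpaper]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Degrees of Freedom Region of the Compound MISO Broadcast Channel with Finite States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base station with $M$ antennas serves $K$ single-antenna receivers, and the channel of receiver $r$ is one of $J_r$ known vectors. The sum degrees of freedom (DoF) is known to be $\frac{MK}{M+K-1}$ when every $J_r\geq M$. This paper removes that hypothesis. The entire DoF region is determined for all $M,K,J_1,\ldots,J_K$ and almost all real or complex channels. It is a polytope whose inequalities can be computed by the Littlewood--Richardson rule. When every receiver has $J$ states, the sum DoF is found in closed form for all $M,K,J$. In particular, it equals $\frac{MK}{M+K-M/J}$ whenever $KJ(M-J)\geq M^2$.

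The achievable scheme places the channel on a polynomial curve of channels. At certain points of the curve all states of one receiver become proportional, and that receiver reads its message at those points. The converse extracts a chain of transmit subspaces from an arbitrary code.
\end{abstract}

\begin{IEEEkeywords}
Compound Broadcast Channel, Multigroup Multicast, Interference Alignment, Diophantine Approximation, Submodularity.
\end{IEEEkeywords}

\section{Introduction}
A base station with $M$ antennas sends independent messages $W_1,\ldots,W_K$ to $K$ single-antenna receivers. Receiver $r$ is in one of $J_r$ states, and in state $s$ it observes
\begin{equation}\label{eq:model}
y_r^{\{s\}}[m]=\mathbf{h}_r^{\{s\}}\mathbf{x}[m]+z_r^{\{s\}}[m],\qquad r=1,\ldots,K,\quad s=1,\ldots,J_r .
\end{equation}
All quantities are over $\KK=\mathbb{R}$ or $\KK=\mathbb{C}$. The input $\mathbf{x}[m]\in\KK^M$ has average power at most $P$, and the noises are independent standard Gaussian variables. The state is fixed during transmission and is known to the receiver. The base station knows only the list of states, so $W_r$ must be decodable in each of them. The row vectors $\mathbf{h}_r^{\{s\}}$ form a $J_r\times M$ matrix $\bH_r$. We write $\bH=(\bH_1,\ldots,\bH_K)$, and $\bH_S$ for the matrices $\bH_r$, $r\in S$, stacked vertically. ``Almost every'' refers to Lebesgue measure.

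Let $\kappa=1$ for real channels and $\kappa=2$ for complex ones. The DoF region is the closure of the set of vectors $\mathbf{d}$ for which there are achievable rates with
\begin{equation*}
d_r=\lim_{P\to\infty}\frac{R_r(P)}{\frac{\kappa}{2}\log P},\qquad r=1,\ldots,K .
\end{equation*}
It is convex by time sharing. The sum DoF is the maximum of $\sum_r d_r$ over this region.

With one state per receiver, zero-forcing attains the sum DoF $\min\{M,K\}$. Weingarten, Shamai and Kramer~\cite{WSK} gave inner and outer bounds for two receivers, and conjectured that the sum DoF tends to one as the number of states grows. Maddah-Ali~\cite{MA} and Gou, Jafar and Wang~\cite{GJW} disproved this using real interference alignment~\cite{MGMK}. They showed that the sum DoF is $\frac{MK}{M+K-1}$ if all $J_r\geq M$. In addition, \cite{GJW} settles the sum DoF of real channels with two receivers, and~\cite{MA} combines alignment with zero-forcing when some $J_r$ are small. For example, it finds the sum DoF $M-1+\frac1M$ when $K=M$, $J_1=\cdots=J_{M-1}=1$ and $J_M\geq M$. The collapse to one DoF does occur when the uncertainty has a bounded density~\cite{DJ}.

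Between these extremes lies the case of many receivers with $1<J_r<M$. Here cooperation among the antennas is useful, but it cannot remove all interference. Viewing each state as a separate user gives the overloaded multigroup multicast channel, for which the DoF of beamforming and of rate splitting is studied in~\cite{JC}. To our knowledge, the optimal DoF in this range has remained open. We determine it for all parameters.

Several earlier ideas enter the proofs. Modulation on monomials comes from~\cite{CJ,MGMK}. The dimension condition in our outer bound is that of the Brascamp--Lieb inequalities~\cite{BCCT,CCE}, and our chains of subspaces are Harder--Narasimhan filtrations~\cite{HN}. Lemma~\ref{lem:G} is in the spirit of Rosenbrock's theorem on polynomial matrices~\cite{Ros}. The geometry of generic subspaces used in Theorem~\ref{thm:sum} is classical in quiver theory~\cite{Sch}, and the two complement operations in its proof are those used for tight fusion frames~\cite{CFMWZ}. Sun~\cite{Sun} recently used the same geometry for a different problem, distributed linear computation.

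\section{Main Contributions}
For a subspace $U\subseteq\KK^M$, let $\rho_r(U)=\dim \bH_rU$. A \emph{profile} is a step function $t\mapsto U_t$ from $[0,\infty)$ to the subspaces of $\KK^M$, with finitely many steps and with $U_t=\{0\}$ for large $t$. Let $\cD$ be the set of $\mathbf{d}\in[0,1]^K$ for which some profile satisfies
\begin{equation}\label{eq:primal}
\int_0^\infty\dim U_t\,dt\geq\sum_{r=1}^K d_r,\qquad
\int_{1-d_r}^\infty\rho_r(U_t)\,dt\leq d_r\quad(r=1,\ldots,K).
\end{equation}
For $\mathbf{p}\in[0,\infty)^K$ define
\begin{equation*}
\Delta(\mathbf{p})=\max_{U\subseteq\KK^M}\Big\{\dim U-\sum_{r=1}^Kp_r\rho_r(U)\Big\}.
\end{equation*}

\begin{thm}\label{thm:main}
Let $M,K,J_1,\ldots,J_K$ be arbitrary. The DoF region of~\eqref{eq:model} is contained in $\cD$ for every $\bH$, and it equals $\cD$ for almost every $\bH$. Moreover, if the receivers are numbered so that $1=d_0\geq d_1\geq\cdots\geq d_K\geq0$, then $\mathbf{d}\in\cD$ if and only if
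\begin{equation}\label{eq:dual}
\sum_{r=1}^K(1-p_r)d_r\leq\sum_{k=0}^{K-1}(d_k-d_{k+1})\,\Delta(p_1,\ldots,p_k,0,\ldots,0)
\end{equation}
for all $\mathbf{p}\geq\mathbf{0}$ with $\Delta(\mathbf{p})=0$.
\end{thm}

One may think of $U_t$ as the transmit directions in use at level $t$. Receiver $r$ can give up the levels below $1-d_r$ to interference. Every dimension that it sees above that level is charged to its own message. The next theorem makes $\Delta$, and hence the region, independent of the channel.

\begin{thm}\label{thm:schubert}
Let $\bar J_r=\min\{J_r,M\}$. Call an integer tuple $(u;k_1,\ldots,k_K)$ admissible if $0\leq u\leq M$, $\max\{0,u+\bar J_r-M\}\leq k_r\leq\min\{u,\bar J_r\}$, and the Schubert classes of the rectangles with $u-k_r$ rows and $\bar J_r-k_r$ columns have nonzero product in the Grassmannian of $u$-planes in $\mathbb{C}^M$. For almost every $\bH$, $\Delta(\mathbf{p})$ is the maximum of $u-\sum_rp_rk_r$ over admissible tuples. The DoF region is therefore a polytope that depends only on $M,\bar J_1,\ldots,\bar J_K$ and is the same for real and complex channels.
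\end{thm}

Admissibility is decided by the Littlewood--Richardson rule~\cite{Ful}. Note that states beyond the $M$th never cost anything, whatever the other receivers look like.

For equal numbers of states the answer is explicit. Put $F(\xi)=\frac{K}{K-\xi}$ and $\xi_0=0$, and let $\xi_{i+1}=F(\xi_i)$ as long as $\xi_i<K$. Define
\begin{equation*}
\Lambda_K=\{\xi_i\}_i\cup\{K-\xi_i\}_i\cup\{\xi:\xi^2-K\xi+K\leq0\}.
\end{equation*}

\begin{thm}\label{thm:sum}
Let $J_r=J$ for all $r$, and let $\sigma^*$ be the largest element of $\Lambda_K$ that does not exceed $\sigma=K\min\{J,M\}/M$. For almost every $\bH$, the sum DoF is $K$ if $\sigma^*\leq1$, and otherwise it is
\begin{equation*}
\frac{MK}{M+K-K/\sigma^*}.
\end{equation*}
In particular, it is $\frac{MK}{M+K-M/J}$ if $KJ(M-J)\geq M^2$.
\end{thm}

For $J\geq M$ we have $\sigma^*=K$, which recovers the result of~\cite{MA,GJW}. For $J<M$ the sum DoF is strictly larger than $\frac{MK}{M+K-1}$ whenever $K\geq2$. For instance, $\Lambda_3=\{0,1,\frac32,2,3\}$, so three receivers have the following sum DoF:
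\begin{equation*}
\begin{array}{c|cccc}
J/M&(0,\frac12)&[\frac12,\frac23)&[\frac23,1)&[1,\infty)\\[2pt]\hline
\text{sum DoF}\rule{0pt}{14pt}&3&\frac{3M}{M+1}&\frac{3M}{M+3/2}&\frac{3M}{M+2}
\end{array}
\end{equation*}

\begin{thm}\label{thm:div}
Let $J_r=J$ for all $r$, and let $M=qJ$ for an integer $q\leq K$. For almost every $\bH$, the DoF region consists of the $\mathbf{d}\in[0,1]^K$ such that
\begin{equation*}
\sum_{r=1}^Kd_r+(J-1)\sum_{r\in S}d_r\leq M\qquad\text{for all }S\text{ with }|S|=q .
\end{equation*}
\end{thm}

\textbf{Remark:} The equality in Theorem~\ref{thm:main} cannot hold for every channel. Take $M=K=J_1=J_2=2$, with $\bH_1,\bH_2$ invertible and sharing a row. Then $d_1+d_2\leq1$, although $(\frac23,\frac23)\in\cD$. We do not determine the DoF of such exceptional channels.

Sections~\ref{sec:scheme} and~\ref{sec:degrees} prove achievability, and Section~\ref{sec:converse} proves the converse. Sections~\ref{sec:complex} and~\ref{sec:equal} prove Theorems~\ref{thm:schubert}--\ref{thm:div}. The Appendix proves two general lemmas and the equivalence of~\eqref{eq:primal} and~\eqref{eq:dual}.

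\section{Interference Alignment Along a Curve: Achievable Scheme for Theorem~\ref{thm:main}}\label{sec:scheme}
We first sketch the scheme for $M=4$, $K=3$ and $J=3$. The row spaces of $\bH_1,\bH_2,\bH_3$ share a vector. After changes of basis, the third row of each matrix therefore involves only the fourth input. We make the inputs polynomials in a variable $\zeta$, with $7,7,7$ and $3$ coefficients. The three rows at each receiver then carry polynomials with $7$, $7$ and $3$ coefficients. These are mixed by a polynomial matrix whose columns have degrees $4,4,8$, so every state receives a polynomial with $11$ coefficients.

The mixing matrix can be chosen to have rank one at eight points. At each such point, all three states see the same linear function of the input, up to a known factor. The $24$ input coefficients suffice to give arbitrary values to these $3\times8$ functions. Finally, the actual channel is the value of this polynomial channel at one generic point $\zeta_0$, and a Diophantine argument lets each receiver recover its whole polynomial from the value at $\zeta_0$. The sum DoF is $\frac{24}{11}$, compared with $\frac{MK}{M+K-1}=2$.

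\subsection{Allocations}
An \emph{allocation} for $\mathbf{d}\in[0,1]^K$ consists of nonnegative numbers $a_i$ $(i\leq M)$ and $b_{r,j},e_{r,j}$ $(r\leq K,\ j\leq J_r)$ such that
\begin{align}
&b_{r,j}\geq1-d_r,\qquad \textstyle\sum_j(b_{r,j}-1+d_r)=d_r,\label{eq:A1}\\
&e_{r,j}\leq b_{r,j},\qquad \textstyle\sum_je_{r,j}=d_r,\label{eq:A2}\\
&\textstyle\sum_{(r,j):\,b_{r,j}\leq\tau}e_{r,j}\leq\sum_{i:\,a_i\leq\tau}a_i\qquad\text{for all }\tau\geq0.\label{eq:A3}
\end{align}
It \emph{fits} $\bH$ if there are invertible matrices $\mathbf{V},\mathbf{B}_1,\ldots,\mathbf{B}_K$ with $\bH_r=\mathbf{B}_r\bar\bH_r\mathbf{V}$, where the $(j,i)$ entry of $\bar\bH_r$ is zero whenever $a_i>b_{r,j}$.

\begin{prop}\label{prop:scheme}
For almost every $\bH$, the DoF region contains every $\mathbf{d}$ that has an allocation fitting $\bH$.
\end{prop}

The rest of this section proves the proposition. Fix the order relations among the numbers $a_i$ and $b_{r,j}$. Whether the allocation fits $\bH$ depends only on these relations, and \eqref{eq:A1}--\eqref{eq:A3} become finitely many linear conditions on $(\mathbf{d},a,b,e)$ with integer coefficients. Rational solutions with the same order relations are dense, and there are countably many of them. So it suffices to fix one rational allocation and to treat almost every $\bH$ that it fits.

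Let $n$ be a common denominator and put $D_r=nd_r$. In the rest of this section, $a_i,b_{r,j},e_{r,j}$ denote the integers obtained by multiplying by $n$.

\subsection{Choosing the Curve}
Introduce the following indeterminates for each $r$:
\begin{itemize}
\item points $\alpha_{r,l}$ and row vectors $\boldsymbol\psi_{r,l}$ of length $J_r$, for $l=1,\ldots,D_r$;
\item the entries of a $J_r\times J_r$ matrix $\mathbf{C}_r$;
\item the coefficients of a $J_r\times M$ polynomial matrix $\mathbf{A}_r(\zeta)$, whose $(j,i)$ entry has degree $b_{r,j}-a_i$ and is zero if this number is negative.
\end{itemize}
Let $\theta$ be the list of all these indeterminates, and let $\nu$ be its length.

\begin{lem}\label{lem:G}
For each $r$ there is a $J_r\times J_r$ matrix $\mathbf{G}_r(\zeta)$ of integer polynomials in $\zeta$, the $\alpha_{r,l}$ and the $\boldsymbol\psi_{r,l}$, with these properties. Column $j$ has degree at most $n-b_{r,j}$ in $\zeta$, the determinant is a nonzero polynomial, and
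\begin{equation*}
\mathbf{G}_r(\alpha_{r,l})=\mathbf{c}_{r,l}\,\boldsymbol\psi_{r,l},\qquad l=1,\ldots,D_r,
\end{equation*}
where each $\mathbf{c}_{r,l}$ is a nonzero column vector of integer polynomials.
\end{lem}

\begin{IEEEproof}
We drop the index $r$. Consider the linear system $\boldsymbol\gamma(\alpha_l)=c_l\boldsymbol\psi_l$, $l=1,\ldots,D$. The unknowns are the scalars $c_l$ and the coefficients of a row $\boldsymbol\gamma(\zeta)$ with $\deg\gamma_j\leq n-b_j$. By~\eqref{eq:A1}, $\sum_j(n-b_j)=(J-1)D$. Hence there are $JD$ equations in $JD+J$ unknowns.

Specialize the $\alpha_l$ to distinct numbers, and let $\boldsymbol\psi_l$ be the $j$th unit vector for exactly $b_j-n+D$ values of $l$. This is possible by~\eqref{eq:A1}. Then $\gamma_j$ must vanish at the other $n-b_j$ points. So it is a constant multiple of the monic polynomial $\pi_j$ with those roots, and the solution space has dimension exactly $J$.

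Some $JD\times JD$ minor is therefore nonzero at this specialization. Cramer's rule for that minor gives $J$ solutions of the unspecialized system, with polynomial entries, which specialize to a basis. Take them as the rows of $\mathbf{G}$. At the specialization, $\mathbf{G}$ is an invertible constant matrix times $\mathrm{diag}(\pi_1,\ldots,\pi_J)$. There its determinant and all the matrices $\mathbf{G}(\alpha_l)$ are nonzero.
\end{IEEEproof}

Let $\bX(\zeta)$ range over the columns of $M$ polynomials with $\deg X_i<a_i$, and define
\begin{equation*}
L_{r,l}(\bX)=\boldsymbol\psi_{r,l}\,\mathbf{A}_r(\alpha_{r,l})\,\bX(\alpha_{r,l}).
\end{equation*}

\begin{lem}\label{lem:interp}
The $\sum_rD_r$ functionals $L_{r,l}$ are linearly independent over $\mathbb{Q}(\theta)$.
\end{lem}

\begin{IEEEproof}
It is enough to prove independence at one specialization of $\theta$. Call a pair $v=(r,j)$ a row, and give column $i$ a set of $a_i$ cells. List the cells column by column, in nondecreasing order of $a_i$. Go through the rows in nondecreasing order of $b_v$, and give row $v$ the next $e_v$ cells. By~\eqref{eq:A3} this is possible, and row $v$ gets cells only in columns with $a_i\leq b_v$.

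We label the cells of the columns in use with positive integers so that
\begin{itemize}
\item[(i)] cells of one column, and cells of one row, have distinct labels;
\item[(ii)] if row $v$ has a cell in column $i$, then all labels of column $i$ lie in $[b_v]=\{1,\ldots,b_v\}$.
\end{itemize}
Treat the rows in the same order. When row $v$ is reached, at most one of its columns has been labelled. The labels of that column lie in $[b_v]$, since $b_v$ is nondecreasing. Label the other cells of $v$ with elements of $[b_v]$, keeping all labels of $v$ distinct; this uses $e_v\leq b_v$. Then complete the labelling of each new column of $v$ with distinct elements of $[b_v]$; this uses $a_i\leq b_v$.

Let $Z_i$ be the set of labels of column $i$. If row $v=(r,j)$ has a cell in column $i$, set the $(j,i)$ entry of $\mathbf{A}_r$ to
\begin{equation*}
\chi_{v,i}\prod_{c\in[b_v]\setminus Z_i}(\zeta-c),
\end{equation*}
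which has degree $b_v-a_i$. Set all other entries to zero. By~\eqref{eq:A2}, the indices $l=1,\ldots,D_r$ can be matched with the cells of the rows $(r,j)$. If $l$ is matched with a cell of row $(r,j)$ with label $c$, let $\alpha_{r,l}=c$ and let $\boldsymbol\psi_{r,l}$ be the $j$th unit vector.

The values $X_i(c)$, $c\in Z_i$, are independent coordinates of $\bX$. A functional with label $c$ involves only the coordinates $X_i(c)$ with $c\in Z_i$. So we may consider each label separately. By (i), the cells with label $c$ lie in distinct rows and distinct columns. In the square matrix formed by these rows and columns, each entry is a constant times its own variable $\chi_{v,i}$, and the diagonal constants are nonzero. Its determinant is thus a nonzero polynomial in $\chi$. Choose $\chi$ so that these finitely many determinants are all nonzero.
\end{IEEEproof}

\subsection{Encoding}
By Lemma~\ref{lem:interp}, after clearing denominators, there are a nonzero $\delta\in\mathbb{Z}[\theta]$ and columns $\bX^{(r,l)}\in\mathbb{Z}[\theta,\zeta]^M$ obeying the degree bounds, such that $L_{r',l'}(\bX^{(r,l)})$ equals $\delta$ if $(r',l')=(r,l)$ and is zero otherwise.

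Fix integers $N$ and $Q$. A symbol for receiver $r$ consists of $D_r$ polynomials $w_{r,l}\in\mathbb{Z}[\theta]$, of degree less than $N$ in each variable and with coefficients in $\{-Q,\ldots,Q\}$. The base station forms
\begin{equation*}
\bX=\sum_{r,l}w_{r,l}\,\bX^{(r,l)} .
\end{equation*}
Suppose that, for numerical values $\theta_0,\zeta_0$ and an invertible matrix $\mathbf{V}$,
\begin{equation}\label{eq:param}
\bH_r=(\mathbf{C}_r\mathbf{G}_r\mathbf{A}_r)(\theta_0,\zeta_0)\,\mathbf{V},\qquad r=1,\ldots,K .
\end{equation}
The transmitted vector is then $\mathbf{x}=\lambda\mathbf{V}^{-1}\bX(\theta_0,\zeta_0)$, where $\lambda>0$ is chosen below.

Every $\bH$ that the allocation fits has the form~\eqref{eq:param}. Indeed, choose $\zeta_0$ and the $\alpha_{r,l},\boldsymbol\psi_{r,l}$ so that all $\mathbf{G}_r(\zeta_0)$ are invertible. Then take $\mathbf{A}_r=\bar\bH_r$ and $\mathbf{C}_r=\mathbf{B}_r\mathbf{G}_r(\zeta_0)^{-1}$.

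\subsection{Received Signals and Interference Alignment}
In state $s$, receiver $r$ observes $\lambda Y_{r,s}(\theta_0,\zeta_0)$ plus noise, where $Y_{r,s}\in\mathbb{Z}[\theta,\zeta]$ is entry $s$ of $\mathbf{C}_r\mathbf{G}_r\mathbf{A}_r\bX$. This polynomial has two properties.
\begin{itemize}
\item[(i)] Entry $j$ of $\mathbf{A}_r\bX$ has degree less than $b_{r,j}$ in $\zeta$, so $Y_{r,s}$ has degree less than $n$ in $\zeta$. Its degree in each variable of $\theta$ is less than $N+c_0$, with $c_0$ independent of $N$ and $Q$. It therefore involves only $L=n(N+c_0)^\nu$ monomials, and for fixed $N$ its coefficients are $O(Q)$.
\item[(ii)] Substituting $\zeta=\alpha_{r,l}$ removes all interference:
\begin{equation*}
Y_{r,s}(\theta,\alpha_{r,l})=(\mathbf{C}_r\mathbf{c}_{r,l})_s\,L_{r,l}(\bX)=(\mathbf{C}_r\mathbf{c}_{r,l})_s\,\delta\,w_{r,l}.
\end{equation*}
The factor in front of $w_{r,l}$ is a nonzero polynomial, because $\mathbf{c}_{r,l}\neq\mathbf{0}$ and the entries of $\mathbf{C}_r$ are separate indeterminates.
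\end{itemize}
Hence the formal polynomial $Y_{r,s}$ determines the symbol of receiver $r$, in every state.

\subsection{Choosing $Q$ and $\lambda$}
We use the following theorem, due to Kleinbock and Margulis~\cite{KM} for $\mathbb{R}$ and to Kleinbock~\cite{Kl} for $\mathbb{C}$. Let $1,f_1,\ldots,f_{L-1}$ be polynomials on $\KK^k$ that are linearly independent over $\mathbb{R}$. At almost every point of $\KK^k$, for every $\epsilon>0$, there is $c>0$ such that
\begin{equation}\label{eq:dio}
|q_0+q_1f_1+\cdots+q_{L-1}f_{L-1}|\geq c\,\|\mathbf{q}\|_\infty^{-(L/\kappa-1)-\epsilon}\qquad\text{for all nonzero }\mathbf{q}\in\mathbb{Z}^L .
\end{equation}
Call $(\theta_0,\zeta_0)$ \emph{good} if this holds for the monomials in (i), for every $N$. Almost every point is good. The next lemma, proved in the Appendix, transfers this to the channel.

\begin{lem}\label{lem:lift}
Let $\Phi$ be a smooth map from an open set $\Omega\subseteq\mathbb{R}^k$ to $\mathbb{R}^{k'}$, and let $Z\subseteq\Omega$ be a null set. The points of $\Phi(\Omega)$ that have no preimage outside $Z$ form a null set.
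\end{lem}

Apply it to the map $(\theta_0,\zeta_0,\mathbf{V})\mapsto\bH$ in~\eqref{eq:param}. Almost every $\bH$ that the allocation fits then has a representation~\eqref{eq:param} with a good point. Fix such a representation, and fix $N$ and $\epsilon$.

Take $\lambda=Q^{L/\kappa-1+2\epsilon}$. By~\eqref{eq:dio}, two different polynomials $Y_{r,s}$ give noiseless outputs at distance at least a constant times $Q^\epsilon$. Also $\|\mathbf{x}\|=O(Q^{L/\kappa+2\epsilon})$. The power constraint is therefore met by an integer $Q$ with
\begin{equation*}
\tfrac{\kappa}{2}\log P=(L+2\kappa\epsilon)\log Q+O(1).
\end{equation*}

\subsection{Performance Analysis}
Nearest-point detection recovers $Y_{r,s}$, and hence the symbol of receiver $r$, with error probability tending to zero as $P\to\infty$. This holds uniformly over the symbols and the states. Use independent random codes with uniform symbols. By Fano's inequality, the rate $(1-o(1))D_rN^\nu\log(2Q+1)$ is achievable in all the finitely many states of receiver $r$. Its DoF is
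\begin{equation*}
\frac{D_rN^\nu}{n(N+c_0)^\nu+2\kappa\epsilon},
\end{equation*}
which tends to $D_r/n=d_r$ as $N\to\infty$. This proves Proposition~\ref{prop:scheme}.

\section{Choosing the Allocation: Completion of the Achievability Proof}\label{sec:degrees}
We now turn a profile into an allocation. An arbitrary profile need not give~\eqref{eq:A3}, so we first replace it by a canonical one.

A real function $g$ on subspaces is \emph{submodular} if $g(U+U')+g(U\cap U')\leq g(U)+g(U')$. Each $\rho_r$ is submodular, and $\dim$ satisfies the condition with equality. The first lemma below is proved in the Appendix.

\begin{lem}\label{lem:sub}
Let $g$ and $g'$ be submodular and bounded below on the subspaces of a finite-dimensional space.
\begin{itemize}
\item[(a)] The function $g$ attains its minimum, and one minimizer contains all the others.
\item[(b)] If $g'-g$ is strictly increasing under inclusion, then every minimizer of $g'$ is contained in every minimizer of $g$.
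\end{itemize}
\end{lem}

\begin{lem}\label{lem:rank}
Almost every $\bH$ has the following property. Suppose that integers $u$ and $k_r\leq J_r$ admit a $u$-dimensional $U$ with $\rho_r(U)\leq k_r$ for all $r$. Then there are a $u$-dimensional $U'$ and $k_r$-dimensional subspaces $F_r\supseteq\bH_rU'$ of $\KK^{J_r}$ such that, for every $S$, the map $\bH_S:U'\to\bigoplus_{r\in S}F_r$ is injective or surjective.
\end{lem}

\begin{IEEEproof}
The channels in question are those of the form $\bH_r=\mathbf{B}_r\bar\bH_r\mathbf{V}$, where $\mathbf{B}_r$ and $\mathbf{V}$ are invertible and the lower left $(J_r-k_r)\times u$ block of $\bar\bH_r$ is zero. Outside a null set of these parameters, every stack of upper left blocks has full rank. Apply Lemma~\ref{lem:lift} to each of the finitely many tuples $(u;k_1,\ldots,k_K)$.
\end{IEEEproof}

\subsection{A Canonical Profile}
Let $\mathbf{d}\in\cD$. We remove the receivers with $d_r=0$, and take $\bH$ outside the null sets of Proposition~\ref{prop:scheme} and Lemma~\ref{lem:rank} for every subset of receivers.

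We may assume that some profile $U^0_t$ satisfies all of~\eqref{eq:primal} strictly. To see this, take a profile $U_t$ for $\mathbf{d}$ and let $0<c<1$. Use $\KK^M$ for $t<1-c$, and $U_{(t-1+c)/c}$ afterwards. This is a profile for $c\,\mathbf{d}$ in which the first inequality is strict. Replacing it by $\{0\}$ on a small fraction of every interval makes the other inequalities strict too. Since the DoF region is closed, it suffices to treat $c\,\mathbf{d}$.

For $\mu\geq0$ and $\mathbf{p}\geq\mathbf{0}$, put
\begin{align*}
g_t(U)&=(t-\mu)\dim U+\sum_{r:\,t>1-d_r}p_r\rho_r(U),\\
\Psi(\mu,\mathbf{p})&=\sum_r(p_r-\mu)d_r-\int_0^\infty\min_Ug_t(U)\,dt .
\end{align*}
The integrand vanishes for $t>\mu$, and $\Psi$ is continuous. Bounding the minimum by $g_t(U_t^0)$ gives
\begin{equation*}
\Psi\geq\mu\Big(\int_0^\infty\dim U^0_t\,dt-\sum_rd_r\Big)+\sum_rp_r\Big(d_r-\int_{1-d_r}^\infty\rho_r(U_t^0)\,dt\Big)-\int_0^\infty t\dim U_t^0\,dt .
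\end{equation*}
All the coefficients of $\mu$ and $p_r$ are positive, so $\Psi$ attains its minimum. Fix a minimizing pair $(\mu,\mathbf{p})$.

By Lemma~\ref{lem:sub}(b), if $t'>t$ then every minimizer of $g_{t'}$ lies in every minimizer of $g_t$. The dimension can drop at most $M$ times, so $g_t$ has a unique minimizer $U_t$ for all but finitely many $t$. Take the right-continuous version of $t\mapsto U_t$. It is a decreasing profile, and each of its values is the unique minimizer of some $g_t$.

By uniqueness and dominated convergence, the partial derivatives of $\Psi$ (one-sided on the boundary) are
\begin{equation*}
\frac{\partial\Psi}{\partial\mu}=\int_0^\infty\dim U_t\,dt-\sum_rd_r,\qquad
\eta_r:=\frac{\partial\Psi}{\partial p_r}=d_r-\int_{1-d_r}^\infty\rho_r(U_t)\,dt .
\end{equation*}
At the minimum they are nonnegative, so $U_t$ satisfies~\eqref{eq:primal}. Moreover, $\eta_r>0$ implies $p_r=0$.

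Apply Lemma~\ref{lem:rank} with $u=\dim U_t$, taking $k_r=\rho_r(U_t)$ if $p_r>0$ and $k_r=J_r$ if $p_r=0$. The resulting $U'$ is no worse than $U_t$ in the function that $U_t$ uniquely minimizes. Hence $U'=U_t$, and we obtain the following property.
\begin{itemize}
\item[$(*)$] If $\bH_S$ is not injective on $U_t$, then $\bH_SU_t=\bigoplus_{r\in S}\bH_rU_t$. In that case, also $\bH_rU_t=\KK^{J_r}$ for every $r\in S$ with $\eta_r>0$.
\end{itemize}

\subsection{The Allocation}
Let $a_i$ be the length of $\{t:\dim U_t\geq i\}$, and let $\beta_{r,j}$ be the length of $\{t:\rho_r(U_t)\geq j\}$. With $x^+=\max\{x,0\}$, we have
\begin{equation}\label{eq:water}
\sum_ia_i\geq\sum_rd_r,\qquad\sum_j(\beta_{r,j}-1+d_r)^+=d_r-\eta_r .
\end{equation}
Set $b_{r,j}=\max\{\beta_{r,j},1-d_r\}$, and then increase $b_{r,1}$ by $\eta_r$. Now~\eqref{eq:A1} holds, $b_{r,j}$ is nonincreasing in $j$, and $\sum_jb_{r,j}\geq d_r$. Set
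\begin{equation*}
e_{r,j}=\min\Big\{b_{r,j},\ \Big(d_r-\sum_{j'<j}b_{r,j'}\Big)^+\Big\},
\end{equation*}
so that~\eqref{eq:A2} holds.

Choose a basis of $\KK^M$ in which $U_t$ is spanned by the vectors $i$ with $a_i>t$. Likewise, choose a basis of $\KK^{J_r}$ in which $\bH_rU_t$ is spanned by the vectors $j$ with $\beta_{r,j}>t$. If $a_i>b_{r,j}$, then taking $t=b_{r,j}$ shows that the $(j,i)$ entry of $\bH_r$ in these bases is zero. So the numbers fit $\bH$.

It remains to check~\eqref{eq:A3}. Fix $\tau\geq0$, and put $\omega_r=\sum_{j:\,b_{r,j}>\tau}b_{r,j}$ and $S=\{r:d_r>\omega_r\}$. By the choice of $e_{r,j}$, we must show that
\begin{equation}\label{eq:hall}
\sum_{r\in S}(d_r-\omega_r)\leq\sum_{a_i\leq\tau}a_i .
\end{equation}
We may assume that $S$ is not empty.

\emph{Case 1: $\bH_S$ is injective on $U_\tau$.} Then $\dim U_t\leq\sum_{r\in S}\rho_r(U_t)$ for all $t\geq\tau$. Hence
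\begin{equation*}
\sum_{a_i>\tau}a_i=\int_0^\infty\dim U_{\max\{t,\tau\}}\,dt\leq\sum_{r\in S}\ \sum_{j:\,\beta_{r,j}>\tau}\beta_{r,j}\leq\sum_{r\in S}\omega_r .
\end{equation*}
Subtracting this from $\sum_ia_i\geq\sum_{r\in S}d_r$ gives~\eqref{eq:hall}.

\emph{Case 2: $\bH_S$ is not injective on $U_\tau$.} Then it is not injective on $U_t$ for any $t\leq\tau$. By $(*)$, it maps $U_t/U_\tau$ onto $\bigoplus_{r\in S}\bH_rU_t/\bH_rU_\tau$. Hence
\begin{equation}\label{eq:low}
\sum_{a_i\leq\tau}a_i=\int_0^\tau(\dim U_t-\dim U_\tau)\,dt\geq\sum_{r\in S}\ \sum_{j:\,\beta_{r,j}\leq\tau}\beta_{r,j}.
\end{equation}
Let $r\in S$. If $\eta_r>0$, then $(*)$ gives $\beta_{r,j}>\tau$ for all $j$. This would mean $\omega_r=\sum_jb_{r,j}\geq d_r$, contrary to $r\in S$. So $\eta_r=0$, and~\eqref{eq:water} gives
\begin{equation*}
d_r\leq\sum_j\beta_{r,j}\leq\omega_r+\sum_{j:\,\beta_{r,j}\leq\tau}\beta_{r,j}.
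\end{equation*}
Together with~\eqref{eq:low}, this proves~\eqref{eq:hall}.

Thus $\mathbf{d}$ has an allocation that fits $\bH$. By Proposition~\ref{prop:scheme}, the DoF region contains $\cD$ for almost every $\bH$.

\section{Outer-Bounds: Converse for Theorem~\ref{thm:main}}\label{sec:converse}
In this section $\bH$ is arbitrary. Since $\cD$ is closed (see the Appendix), it suffices to consider a vector $\mathbf{d}$ attained by a sequence of codes with $P\to\infty$ and vanishing error probability. Let $T$ be the block length, let $\mathbf{x}$ now denote the whole input block, and put $\ell=T\frac{\kappa}{2}\log P$. Let $E$ be the space of row vectors of length $M$.

\begin{lem}\label{lem:f}
There is a nonnegative submodular function $f$ on the subspaces of $E$, with $f(\{0\})=0$ and $f(E)\geq\sum_rd_r$, such that
\begin{equation}\label{eq:states}
f(A)\leq d_r+j(1-d_r)
\end{equation}
whenever $A$ is spanned by $j\geq1$ states of receiver $r$.
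\end{lem}

\begin{IEEEproof}
Let $\tilde{\mathbf{x}}=\mathbf{x}+\tilde{\mathbf{z}}$, where $\tilde{\mathbf{z}}$ is a new block of standard Gaussian noise. For a subspace $A$ with basis matrix $\mathbf{B}$, consider $I(\mathbf{x};\mathbf{B}\tilde{\mathbf{x}})/\ell$. This number does not depend on the basis and lies in $[0,M+o(1)]$. Let $f(A)$ be its limit along a fixed nonprincipal ultrafilter on the sequence of codes. Then $f$ is nondecreasing under inclusion.

We have $I(\mathbf{x};\mathbf{B}\tilde{\mathbf{x}})=h(\mathbf{B}\tilde{\mathbf{x}})+O(T)$. Given $A$ and $A'$, extend a basis of $A\cap A'$ to bases of $A$ and of $A'$. Their union is a basis of $A+A'$, so submodularity of differential entropy shows that $f$ is submodular.

Let $\mathbf{y}$ be the output blocks of some set of states, and let $\mathbf{B}$ be a basis of their span $A$. Each of $\mathbf{y}$ and $\mathbf{B}\tilde{\mathbf{x}}$ is a linear function of the other plus Gaussian noise of fixed variance. Therefore $I(\mathbf{x};\mathbf{y}\mid\mathbf{B}\tilde{\mathbf{x}})$ and $I(\mathbf{x};\mathbf{B}\tilde{\mathbf{x}}\mid\mathbf{y})$ are $O(T)$, and $f(A)$ is also the limit of $I(\mathbf{x};\mathbf{y})/\ell$. Taking all states and using Fano's inequality gives $f(E)\geq\sum_rd_r$.

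For one state of receiver $r$, the power constraint and Fano's inequality give
\begin{equation*}
I(\mathbf{x};y_r^{\{s\}}\mid W_r)=I(\mathbf{x};y_r^{\{s\}})-I(W_r;y_r^{\{s\}})\leq(1-d_r+o(1))\ell .
\end{equation*}
In particular $d_r\leq1$. Now let $\mathbf{y}$ collect $j$ states of receiver $r$. The outputs are independent given $\mathbf{x}$, so
\begin{equation*}
I(\mathbf{x};\mathbf{y})\leq H(W_r)+\sum_sI(\mathbf{x};y_r^{\{s\}}\mid W_r)\leq\big(d_r+j(1-d_r)+o(1)\big)\ell .
\end{equation*}
\end{IEEEproof}

\begin{lem}\label{lem:HN}
There is a decreasing profile $U_t$ with $\int_0^\infty\dim U_t\,dt=f(E)$ such that, for every matrix $\mathbf{B}$ with row space $A\subseteq E$,
\begin{equation*}
\int_0^\infty\dim\mathbf{B}U_t\,dt\leq f(A).
\end{equation*}
\end{lem}

\begin{IEEEproof}
For $t>0$, let $A_t$ be the largest minimizer of $g(B)=f(B)-t\dim B$ over subspaces $B\subseteq A$. By Lemma~\ref{lem:sub}, it exists and increases with $t$. The minimum value is a continuous piecewise linear function of $t$. It is zero at $t=0$, has slope $-\dim A_t$, and equals $f(A)-t\dim A$ for large $t$. Hence
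\begin{equation}\label{eq:fA}
f(A)=\int_0^\infty(\dim A-\dim A_t)\,dt .
\end{equation}
Let $E_t$ be the corresponding subspace for $A=E$. Since $g(A_t\cap E_t)\geq g(A_t)$, submodularity gives $g(A_t+E_t)\leq g(E_t)$. Thus $A_t\subseteq E_t$.

Let $U_t\subseteq\KK^M$ be the annihilator of $E_t$, and put $U_0=\KK^M$. Then $\dim U_t=M-\dim E_t$, and
\begin{equation*}
\dim\mathbf{B}U_t=\dim A-\dim(A\cap E_t)\leq\dim A-\dim A_t .
\end{equation*}
Both claims now follow from~\eqref{eq:fA}.
\end{IEEEproof}

\textbf{Converse for Theorem~\ref{thm:main}:}
\begin{IEEEproof}
The profile of Lemma~\ref{lem:HN} satisfies the first inequality in~\eqref{eq:primal}. Fix $r$ and let $j=\rho_r(U_{1-d_r})$. If $j=0$, the inequality for $r$ is trivial. Otherwise, choose $j$ rows of $\bH_r$ that are linearly independent on $U_{1-d_r}$, and let them form $\mathbf{B}$. The profile is decreasing, so $\dim\mathbf{B}U_t=j$ for $t\leq1-d_r$, and $\dim\mathbf{B}U_t=\rho_r(U_t)$ for $t\geq1-d_r$. Lemma~\ref{lem:HN} and~\eqref{eq:states} give
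\begin{equation*}
j(1-d_r)+\int_{1-d_r}^\infty\rho_r(U_t)\,dt\leq d_r+j(1-d_r).
\end{equation*}
Hence $\mathbf{d}\in\cD$.
\end{IEEEproof}

\section{Real and Complex Channels: Proof of Theorem~\ref{thm:schubert}}\label{sec:complex}
First let $\KK=\mathbb{C}$. For general $\bH$, the kernels $N_r=\ker\bH_r$ are general subspaces of dimensions $M-\bar J_r$. If $\dim U=u$, the condition $\rho_r(U)\leq k_r$ says that $\dim(U\cap N_r)\geq u-k_r$. This defines the Schubert variety of the rectangle in the theorem~\cite{Ful}.

By Kleiman's theorem~\cite{Kle}, general translates of subvarieties of a complex Grassmannian meet properly and generically transversally. So they have a common point exactly when the product of their classes is nonzero. Outside a proper algebraic set of channels, a subspace with $\dim U=u$ and $\rho_r(U)\leq k_r$ therefore exists exactly for the admissible tuples. This gives the formula for $\Delta$.

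Now let $\KK=\mathbb{R}$. The real points of the exceptional algebraic set form a null set. For real $\bH$, Lemma~\ref{lem:sub}(a) gives a largest complex subspace attaining $\Delta(\mathbf{p})$. It is invariant under conjugation, and so it is spanned by real vectors. The real and complex maxima thus agree.

By~\eqref{eq:dual}, $\Delta$ determines $\cD$. The Appendix shows that $\cD$ is a finite union of polytopes. As a DoF region it is convex, so it is a polytope. This proves Theorem~\ref{thm:schubert}.

We record one consequence. A nonzero product has degree at most the dimension of the Grassmannian. So for almost every real or complex $\bH$, every subspace $U$ of dimension $u$ satisfies
\begin{equation}\label{eq:count}
\sum_r\big(u-\rho_r(U)\big)\big(\bar J_r-\rho_r(U)\big)\leq u(M-u).
\end{equation}

\section{Equal Numbers of States: Proofs of Theorems~\ref{thm:sum} and~\ref{thm:div}}\label{sec:equal}
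We start with the structure of $\Lambda_K$. For $K=1,2,3$ the sequence $\xi_i$ is $(0,1)$, $(0,1,2)$ and $(0,1,\frac32,2,3)$, respectively. For $K\geq4$ it increases to the smaller root of $\xi^2-K\xi+K$. Thus $[0,K]\setminus\Lambda_K$ is the union of the \emph{gaps} $(\xi_i,\xi_{i+1})$ and $(K-\xi_{i+1},K-\xi_i)$. Since $F(K-\xi_{i+1})=K-\xi_i$, each gap has the form $(\xi,F(\xi))$. A point $\xi<K$ of $\Lambda_K$ with $F(\xi)>\xi$ is the left end of a gap.

Consider $K$ linear maps $\phi_r:V\to V_r$ between finite-dimensional spaces, with $V\neq\{0\}$. Their \emph{slope} is $\xi=\sum_r\dim V_r/\dim V$. Call them \emph{balanced} if $\sum_r\dim\phi_rU\geq\xi\dim U$ for every subspace $U\subseteq V$.

\begin{lem}\label{lem:slopes}
The slope of a balanced family belongs to $\Lambda_K$.
\end{lem}

\begin{IEEEproof}
Taking $U=V$ shows that the maps are onto, so $\xi\leq K$. If $\xi>0$, their common kernel is zero, so $\xi\geq1$. We give two ways to make new balanced families.

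First, let $N_r=\ker\phi_r$ and take the restriction maps $V^*\to N_r^*$. Their slope is $K-\xi$. The images of the annihilator $U^\perp$ have total dimension
\begin{equation*}
\sum_r\big(\dim N_r-\dim(N_r\cap U)\big)\geq(K-\xi)(\dim V-\dim U).
\end{equation*}
So this family is balanced.

Second, let $\xi>1$, and let $V'$ be the kernel of the surjection $\sum_r\phi_r^*:\bigoplus_rV_r^*\to V^*$. The projections $V'\to V_r^*$ have slope $\xi/(\xi-1)$. Let $A\subseteq V'$ have projections $A_r$, and put $k=\sum_r\dim A_r$. Let $U\subseteq V$ be the annihilator of $\sum_r\phi_r^*A_r$. Then $\phi_rU\subseteq A_r^\perp$, so $\xi\dim U\leq\xi\dim V-k$. The map $\bigoplus_rA_r\to V^*$ thus has rank $\dim V-\dim U\geq k/\xi$, and its kernel contains $A$. Hence $\dim A\leq k(1-1/\xi)$, and this family is balanced too.

No balanced slope lies in $(\xi_0,\xi_1)=(0,1)$. None lies in $(\xi_1,\xi_2)=(1,\frac{K}{K-1})$, since the second operation would give a slope above $K$. The second operation followed by the first sends $\xi$ to $K-\frac{\xi}{\xi-1}=F^{-1}(F^{-1}(\xi))$. For $i\geq2$ this maps $(\xi_i,\xi_{i+1})$ onto $(\xi_{i-2},\xi_{i-1})$. By induction all the gaps $(\xi_i,\xi_{i+1})$ are excluded, and the first operation excludes their mirror images.
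\end{IEEEproof}

\textbf{Proof of Theorem~\ref{thm:sum}:}
\begin{IEEEproof}
By Theorem~\ref{thm:schubert}, both $\Delta$ and the region are symmetric in the receivers. By convexity, the sum DoF is attained at a point $(d,\ldots,d)$. There \eqref{eq:dual} reads
\begin{equation*}
\Big(K-\sum_rp_r\Big)d\leq M(1-d).
\end{equation*}
Put $\sigma_0=\min_{U\neq\{0\}}\sum_r\rho_r(U)/\dim U$. The set $\{\mathbf{p}:\Delta(\mathbf{p})=0\}$ is convex and symmetric, and it contains $(p,\ldots,p)$ exactly when $p\sigma_0\geq1$. It is empty if $\sigma_0=0$, and otherwise the least value of $\sum_rp_r$ on it is $K/\sigma_0$. So the largest $d$ is $1$ if $\sigma_0\leq1$, and is $M/(M+K-K/\sigma_0)$ otherwise.

It remains to show that $\sigma_0=\sigma^*$. If $J\geq M$, both equal $K$. Let $J<M$, and let $U$, of dimension $u$, attain $\sigma_0$. The maps $U\to\bH_rU$ are balanced, so $\sigma_0\in\Lambda_K$ by Lemma~\ref{lem:slopes}. Clearly $\sigma_0\leq\sigma$, and we are done if equality holds.

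Suppose that $\sigma_0<\sigma$, so that $u<M$. The function $(u-k)(J-k)$ is convex in $k$, and the mean of the $\rho_r(U)$ is $\sigma_0u/K$. Hence~\eqref{eq:count} gives
\begin{equation*}
u(M-u)\geq\frac{u(K-\sigma_0)(\sigma M-\sigma_0u)}{K}>\frac{u(K-\sigma_0)\,\sigma\,(M-u)}{K}.
\end{equation*}
Thus $\sigma_0<\sigma<F(\sigma_0)$. So $\sigma$ lies in the gap whose left end is $\sigma_0$, and $\sigma^*=\sigma_0$.

Finally, $KJ(M-J)\geq M^2$ is the condition $\sigma^2-K\sigma+K\leq0$. In that case $\sigma^*=\sigma=KJ/M>1$.
\end{IEEEproof}

\textbf{Proof of Theorem~\ref{thm:div}:}
\begin{IEEEproof}
Let $d_1\geq\cdots\geq d_K$. The strongest of the stated inequalities is the one for $S=\{1,\ldots,q\}$. Let $\mathbf{p}$ be the indicator of $S$. For $k\leq q$,
\begin{equation*}
\Delta(p_1,\ldots,p_k,0,\ldots,0)\leq\dim\bigcap_{r\leq k}\ker\bH_r=(q-k)J ,
\end{equation*}
and in particular $\Delta(\mathbf{p})=0$. Then~\eqref{eq:dual} gives $\sum_{r>q}d_r\leq J\sum_{r\leq q}(1-d_r)$, which is that inequality.

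Conversely, put $t_r=1-d_r+d_r/J$, so that $t_1\leq\cdots\leq t_K$, and let $U_t=\bigcap_{r:\,t_r\leq t}\ker\bH_r$. Then
\begin{align*}
\int_{1-d_r}^\infty\rho_r(U_t)\,dt&\leq J(t_r-1+d_r)=d_r,\\
\int_0^\infty\dim U_t\,dt&=J\sum_{r\leq q}t_r=M-(J-1)\sum_{r\leq q}d_r .
\end{align*}
So the stated inequality implies~\eqref{eq:primal}.
\end{IEEEproof}

\appendices
\section{Auxiliary Proofs}

\subsection{Proof of Lemma~\ref{lem:lift}}
By Sard's theorem, the points where the differential of $\Phi$ is not onto have a null image. The rest of $\Omega$ is covered by countably many open sets on each of which, after a smooth change of coordinates, $\Phi$ is the projection of a box onto its first $k'$ coordinates. By Fubini's theorem, almost no fiber of such a box is contained in $Z$.

\subsection{Proof of Lemma~\ref{lem:sub}}
(a) Normalize so that $\inf g=0$. Then $g(U+U')\leq g(U)+g(U')$. Let $u$ be the largest dimension in which the infimum of $g$ is zero, and choose $\epsilon>0$ such that $g>2\epsilon$ in all larger dimensions. Two $u$-dimensional subspaces with $g\leq\epsilon$ have a sum with $g\leq2\epsilon$, so they coincide. There is thus exactly one such subspace $U$, and $g(U)=0$. If $g(U')=0$, then $g(U+U')=0$, which forces $U'\subseteq U$.

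(b) Let $U$ minimize $g$ and let $U'$ minimize $g'$. Since $g(U+U')\geq g(U)$, submodularity gives $g(U\cap U')\leq g(U')$. If $U\cap U'\neq U'$, it would follow that $g'(U\cap U')<g'(U')$, a contradiction.

\subsection{Equivalence of \eqref{eq:primal} and \eqref{eq:dual}}
Let $1=d_0\geq d_1\geq\cdots\geq d_K$. Interval $k$ is $(1-d_k,1-d_{k+1})$ for $k<K$, and interval $K$ is $(1-d_K,\infty)$. Choose one subspace for each of the finitely many values of $(\dim U,\rho_1(U),\ldots,\rho_K(U))$. Let $v_{k,U}\geq0$ be the length of the part of interval $k$ on which the profile has the type of $U$. Then $\mathbf{d}\in\cD$ exactly when the supremum of $\sum_{k,U}v_{k,U}\dim U$, subject to
\begin{equation*}
\sum_Uv_{k,U}\leq d_k-d_{k+1}\quad(k<K),\qquad\sum_{k\geq r}\sum_Uv_{k,U}\,\rho_r(U)\leq d_r\quad(r\leq K),
\end{equation*}
is at least $\sum_rd_r$.

This linear program is feasible. Its value is therefore the infimum of
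\begin{equation*}
\sum_rp_rd_r+\sum_{k<K}\gamma_k(d_k-d_{k+1})
\end{equation*}
over $\mathbf{p},\boldsymbol\gamma\geq\mathbf{0}$ with $\gamma_K=0$ and $\gamma_k\geq\dim U-\sum_{r\leq k}p_r\rho_r(U)$ for all $k$ and $U$. The infimum is $+\infty$ if there is no such pair. The best choice is $\gamma_k=\Delta(p_1,\ldots,p_k,0,\ldots,0)$, which gives~\eqref{eq:dual}.

The dual polyhedron does not depend on $\mathbf{d}$, and only its finitely many vertices matter. So the part of $\cD$ with a given ordering is a polytope. In particular, $\cD$ is closed.

\begin{thebibliography}{99}

\bibitem{WSK} H.~Weingarten, S.~Shamai, and G.~Kramer, ``On the compound MIMO broadcast channel,'' in \emph{Proc. Information Theory and Applications Workshop}, 2007.

\bibitem{MA} M.~A. Maddah-Ali, ``On the degrees of freedom of the compound MIMO broadcast channels with finite states,'' arXiv:0909.5006, 2009. Conference version in \emph{Proc. IEEE ISIT}, 2010.

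\bibitem{GJW} T.~Gou, S.~A. Jafar, and C.~Wang, ``On the degrees of freedom of finite state compound wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:0909.4177.

\bibitem{MGMK} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{JC} H.~Joudeh and B.~Clerckx, ``Rate-splitting for max-min fair multigroup multicast beamforming in overloaded systems,'' arXiv:1707.00304, 2017.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

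\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, ``The Brascamp--Lieb inequalities: Finiteness, structure and extremals,'' \emph{Geom. Funct. Anal.}, vol.~17, 2008.

\bibitem{CCE} E.~A. Carlen and D.~Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, 2009.

\bibitem{HN} G.~Harder and M.~S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol.~212, 1975.

\bibitem{Ros} H.~H. Rosenbrock, \emph{State-Space and Multivariable Theory}. Nelson, 1970.

\bibitem{Sch} A.~Schofield, ``General representations of quivers,'' \emph{Proc. London Math. Soc.}, vol.~65, 1992.

\bibitem{CFMWZ} P.~G. Casazza, M.~Fickus, D.~G. Mixon, Y.~Wang, and Z.~Zhou, ``Constructing tight fusion frames,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~30, 2011.

\bibitem{Sun} H.~Sun, ``Capacity of generic symmetric distributed linear computation: The geometry of relations,'' arXiv:2611.09636, 2026.

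\bibitem{Ful} W.~Fulton, \emph{Young Tableaux}. Cambridge University Press, 1997.

\bibitem{KM} D.~Y. Kleinbock and G.~A. Margulis, ``Flows on homogeneous spaces and Diophantine approximation on manifolds,'' \emph{Ann. of Math.}, vol.~148, 1998.

\bibitem{Kl} D.~Kleinbock, ``Baker--Sprind\v{z}uk conjectures for complex analytic manifolds,'' arXiv:math/0210369, Theorem~1.1.

\bibitem{Kle} S.~L. Kleiman, ``The transversality of a general translate,'' \emph{Compositio Math.}, vol.~28, 1974.

\end{thebibliography}

\end{document}
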